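\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PGW}{\mathrm{PGW}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pbar}{\bar\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Associativity of family Gromov--Witten invariants and fragile symplectomorphisms}
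\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bu\c se showed that a wall crossing detected by a relative family Gromov--Witten invariant produces either a fragile homotopy class of symplectomorphisms on the wall or new classes just beyond it. We decide between these alternatives for $\CP^n\times Y$, where $Y$ is any closed symplectic manifold and the curves have negative degree on $\CP^n$. If the family has dimension greater than $2n$, the first alternative holds and the fragile class has infinite order. The bound is sharp. We obtain fragile classes of infinite order and arbitrarily high degree on $\CP^n\times S^2\times X$, for every closed symplectic $X$. In particular, taking the product with $X$ is injective on the rational homotopy groups of the symplectomorphism group of $S^2\times S^2$, for every product form.
\end{abstract}

\section{Introduction}

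Let $M$ be a closed connected manifold with a smooth path of symplectic forms $\omega_\lambda$, and put $G_\lambda=\Symp(M,\omega_\lambda)\cap\Diff_0(M)$. We are concerned with two problems.

\begin{description}
\item[(1)] When a class of curves acquires positive area, does $G_\lambda$ lose a homotopy class or gain one?
\item[(2)] Do homotopy classes of $G_\lambda$ stay nontrivial after $M$ is multiplied by another symplectic manifold?
\end{description}

For $S^2\times S^2$, Abreu and McDuff \cite{AM} solved the first problem by four-dimensional methods. In higher dimensions the main tool has been Gromov--Witten theory for families (Seidel \cite{S}, L\^e--Ono \cite{LO}, Bu\c se \cite{B1}). It is linked to $G_\lambda$ by the homotopy fibration of Kronheimer \cite{K} and McDuff \cite{M},
\begin{equation}\label{fib}
G_\lambda\longrightarrow\Diff_0(M)\longrightarrow\Aa_\lambda .
\end{equation}
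Here $\Aa_\lambda$ is the space of almost complex structures tamed by some form isotopic to $\omega_\lambda$. We write $\partial_\lambda:\pi_{k-1}\Aa_\lambda\to\pi_{k-2}G_\lambda$ for the connecting map.

By Moser's argument, a class in $\pi_*G_\ell$ has an \emph{extension} to $\pi_*G_{\ell+\epsilon}$ for small $\epsilon$. Following \cite{B1}, the class is \emph{fragile} if its extension vanishes for small $\epsilon>0$. A family of classes in $\pi_*G_{\ell+\epsilon}$, $\epsilon>0$, is \emph{new} if it is not an extension.

\begin{definition}
A \emph{crossing disc} at $\ell$ is a smooth family $\beta$ of almost complex structures, parametrized by a ball $B^k$, which lies in $\Aa_{\ell+\epsilon}$ for all small $\epsilon>0$ and whose boundary lies in $\Aa_\ell$. We put
\[
\theta(\beta)=\partial_\ell[\beta|_{S^{k-1}}]\in\pi_{k-2}G_\ell .
\]
The disc is \emph{detected} by $D\in H_2(M;\Z)$ if no $J\in\Aa_\ell$ has a genus zero stable map in class $D$, and some genus zero relative parametric invariant $\PGW_D(\beta;a_1,\dots,a_r)$ is nonzero.
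\end{definition}

Bu\c se's main theorem \cite[Theorem 1.3]{B1} concerns the relative homotopy classes that she calls persistent, and detected crossing discs are her source of such classes. It gives either (A) a nonzero fragile element of $\pi_{k-2}G_\ell$, or (B) new elements of $\pi_{k-1}G_{\ell+\epsilon}$. It does not say which, nor whether the elements in (B) survive in $\Diff_0(M)$.

Her application is to $S^2\times S^2\times X$, with a disc of dimension $4\ell-2$ for each integer $\ell\ge1$. There (B) was known for $\ell=1$ by \cite{LO}, and (A) for $\ell\geq2$ and $X=\pt$ by \cite{AM}. The remaining cases were left open. We settle all of them as part of a result on $\CP^n\times Y$.

\medskip
\noindent{\bf Outline of the methods}

Let $Y$ be a closed connected symplectic manifold and $n\ge1$. On $\CP^n\times Y$, let $L$ be the class of a line, $u$ the hyperplane class, and $\omega_{FS}$ the Fubini--Study form with $\omega_{FS}(L)=1$. We call $D$ \emph{negative} if $u(D)<0$.

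In Section 2 we show that associativity of the fibrewise quantum product leaves no room for invariants in negative classes.

\begin{theorem}\label{th:van}
Let $P\to S^k$, $k\ge3$, be a symplectic fibration with fibre $(\CP^n\times Y,\omega_{FS}\oplus\nu)$, and let $\tilde u\in H^2(P)$ extend $u$. If $k>2n$, or if $\tilde u^{n+1}=0$, then all genus zero parametric Gromov--Witten invariants of $P$ in negative classes vanish.
\end{theorem}

In Section 3 we construct crossing discs from extensions of vector bundles on $\CP^1$ and compute their invariants. In Section 4 we pass to symplectomorphism groups and prove our main theorem.

\begin{theorem}\label{th:main}
Let $\beta$ be a crossing disc at $\ell$ of dimension $k\ge3$, detected by $D$. Then exactly one of the following holds.

{\bf A)} The element $\theta(\beta)\in\pi_{k-2}G_\ell$ has infinite order. It is fragile and maps to zero in $\pi_{k-2}\Diff_0(M)$.

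{\bf B)} The element $\theta(\beta)$ has finite order, and for small $\epsilon>0$ there are elements $\eta_\epsilon\in\pi_{k-1}G_{\ell+\epsilon}$ all of whose nonzero multiples are new.

Suppose in addition that $(M,\omega_\lambda)=(\CP^n\times Y,\omega_{FS}\oplus\nu_\lambda)$ and that $D$ is negative.

{\bf i)} If $k>2n$, then {\bf A} holds.

{\bf ii)} If {\bf B} holds, then $\eta_\epsilon$ has infinite order in $\pi_{k-1}\Diff_0(M)$, and even in $\pi_{k-1}\Map(M,M)$.
\end{theorem}

The bound in (i) cannot be lowered; see Remark \ref{rem:sharp}. For the applications, let $(X,\omega_X)$ be any closed connected symplectic manifold and $\sigma$ an area form of total area one on $S^2$. Write $G^X_\lambda$ for the group $G_\lambda$ of
\[
(\CP^n\times S^2\times X,\ \omega_{FS}\oplus\lambda\sigma\oplus\omega_X).
\]

\begin{theorem}\label{th:ex}
Let $\ell\ge2$ be an integer and $d=(n+1)(\ell-1)$.

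{\bf i)} For $i=1,\dots,n$, the group $\pi_{2(d+i-1)}G^X_\ell$ contains a fragile element of infinite order.

{\bf ii)} For every $\lambda\in(\ell-1,\ell]$, the group $\pi_{2d}G^X_\lambda$ contains an element of infinite order.

All these elements have the form $\theta\times\id_X$, and they are trivial in the homotopy of the diffeomorphism group.
\end{theorem}

For $n=1$, Gromov \cite{G} and Abreu--McDuff \cite{AM} computed $\pi_*G_\lambda^{\pt}\otimes\Q$. For $\lambda=1$ it has rank two, concentrated in degree $3$. For $\ell-1<\lambda\le\ell$ with $\ell\geq2$, it has a basis consisting of one element of degree $1$, two of degree $3$, and an element $w_\ell$ of degree $4\ell-4$.

\begin{corollary}\label{cor}
Let $n=1$. For every $X$ and every $\lambda\ge1$, the map $\phi\mapsto\phi\times\id_X$ is injective on $\pi_*G^{\pt}_\lambda\otimes\Q$. In particular $w_\ell\times\id_X\neq0$, so alternative {\rm (A)} of \cite[Corollary 1.4]{B1} holds for all $X$ and all $\ell\ge2$.
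\end{corollary}

The corollary is new in degree $4\ell-4$; degrees $1$ and $3$ go back to L\^e--Ono \cite{LO}. As far as we know, Theorem \ref{th:ex} is new for $n\ge2$ even when $X$ is a point.

Several ideas are borrowed. Seidel \cite{S} played parametric invariants against the cohomology ring of a fibration with fibre $\CP^m\times\CP^n$. The last step of Section 2 is the device of moving a divisor between insertions, due to Kontsevich and Manin \cite{KM}. For $n=1$ our discs are the families of \cite{K,AM,B1}. Fibrations over projective spaces were used as obstructions by Bu\c se \cite{B2} in dimension four. Recently Smith and Ward \cite{SW} found diffeomorphisms, and families of them, on $\CP^n\times Y$ for certain hypersurfaces $Y$ which cannot be deformed to symplectomorphisms. Their results, like Seidel's, concern the cokernel of $\pi_*\Symp\to\pi_*\Diff$, while Theorem \ref{th:ex} concerns its kernel.

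\section{Parametric GW invariants in negative classes}

\subsection{The invariants and their properties}

Cohomology has real coefficients. We suppress signs that come from permuting odd classes, since they play no role below.

Let $P\to B$ be a Hamiltonian fibration with closed fibre $(M,\omega)$ over a closed, oriented, simply connected manifold. Choose a fibrewise tame almost complex structure $J$. The genus zero stable maps into fibres in a class $D\in H_2(M;\Z)$ carry a virtual fundamental class. It defines numbers $\langle\alpha_1,\dots,\alpha_r\rangle_D$ for $\alpha_i\in H^*(P)$, and hence operations $\mu_D$ on $H^*(P)$ by
\[
\int_P\mu_D(\alpha_1,\dots,\alpha_r)\,\alpha=\langle\alpha_1,\dots,\alpha_r,\alpha\rangle_D .
\]
Here $r\ge1$, and $r\geq2$ if $D=0$. This theory, including the composition law, is due to Ruan \cite{R}; see also \cite{LO,B2}. We use the following standard properties.

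\begin{description}
\item[(P1)] The invariants are unchanged by deformations of $J$ and of the Hamiltonian fibration. They vanish if there are no stable maps in class $D$. If all such maps are regular, with the directions of $B$ included in the linearization, the invariants are ordinary integrals over the moduli space.

\item[(P2)] The $\mu_D$ are graded symmetric and $H^*(B)$-multilinear. The operation $\mu_0$ is the cup product on two inputs and vanishes on more. For $D\neq0$, inserting $1$ makes an invariant vanish, and inserting $\alpha\in H^2(P)$ multiplies it by $\alpha(D)$.

\item[(P3)] Let $t=\sum\tau_i\alpha_i$, where the $\tau_i$ are finitely many graded commuting variables of square zero and $\tau_i$ has the parity of $\alpha_i$. Put
\[
\alpha*_D\alpha'=\sum_{s\ge0}\frac1{s!}\,\mu_D(\alpha,\alpha',\underbrace{t,\dots,t}_{s}).
\]
Then the formal product $*=\sum_Dz^D*_D$ is associative.

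\item[(P4)] If $B_0\subset B$ is a closed, oriented, simply connected submanifold, then restriction to $P|_{B_0}$ intertwines the operations $\mu_D$.
\end{description}

Property (P4) expresses that the moduli space for $B_0$ is the preimage of $B_0$ in the moduli space for $B$, whose charts can be chosen to fibre over $B$ \cite[proof of Lemma 3.1]{LO}.

The same construction applies to a family $\beta$ over a ball with no stable maps in class $D$ over the boundary. It gives the relative invariants $\PGW_D(\beta;a_1,\dots,a_r)$ for $a_i\in H^*(M)$. These are homotopy invariant and additive in $\beta$ \cite[Theorem 1.1]{B1}. Suppose all the stable maps of $P$ in class $D$ lie over the interior of a ball in $B$, and let $\beta$ be the family over that ball. Then the two moduli spaces coincide, and
\begin{equation}\label{local}
\langle\alpha_1,\dots,\alpha_r\rangle_D=\PGW_D(\beta;\alpha_1|_M,\dots,\alpha_r|_M).
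\end{equation}

We also use two facts from Lalonde--McDuff \cite{LM}. First, a symplectic fibration over a simply connected base is Hamiltonian if and only if $[\omega]$ extends to the total space. Over $S^k$ with $k\ge3$ this always holds. Second, for a Hamiltonian fibration over a sphere or a complex projective space, $H^*(P)\to H^*(M)$ is onto. By Leray--Hirsch, $H^*(P)$ is then a free $H^*(B)$-module.

\subsection{A comparison theorem}

In this subsection $M=\CP^n\times Y$. Let $(B,B_0)$ be either $(S^k,\pt)$ with $k\ge3$, or $(\CP^p,\CP^{p-1})$ with $k=2p\ge4$. Let $\rho$ generate $H^k(B)$.

Let $(P,J)$ and $(P',J')$ be Hamiltonian fibrations over $B$ with tame structures, whose fibres carry the forms $\omega_{FS}\oplus\nu$ and $\omega_{FS}\oplus\nu'$. Assume that they \emph{coincide over $B_0$}, as $\Diff_0(M)$-bundles with fibrewise almost complex structure. The two symplectic structures over $B_0$ tame the same $J$, so they are joined by a linear deformation.

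Both $H^*(P)$ and $H^*(P')$ are free $H^*(B)$-modules, and both reduce modulo $\rho$ to $H^*(P|_{B_0})$. By lifting a basis, we identify them as graded modules, compatibly with this reduction. By (P1) and (P4), $\mu_D-\mu'_D$ takes values in $\rho H^*(P)\cong H^*(M)$. It is multilinear and $\rho H^{>0}(B)=0$, so
\[
(\mu_D-\mu_D')(\alpha_1,\dots,\alpha_r)=\rho\,c_D(\alpha_1|_M,\dots,\alpha_r|_M)
\]
for symmetric operations $c_D$ on $H^*(M)$. Put
\[
\kappa=\sum_{i=0}^nu^{n-i}c_0(u,u^i)\in H^{2n+2-k}(M).
\]
Thus $\rho\kappa$ is the difference between the $(n+1)$-st powers of a lift of $u$ in the two cohomology rings.

\begin{theorem}\label{th:comp}
If $k>2n$ or $\kappa=0$, then $\mu_D=\mu'_D$ for every negative class $D$.
\end{theorem}

From now on $*$ denotes the product (P3) of the fibre $M$. We insert the same $t$ into $c_D(\cdot,\cdot)$ and write $c=\sum z^Dc_D$ for the resulting series. Subtracting the associativity relations of $P$ and $P'$ gives
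\begin{equation}\label{cocycle}
c(a*a',a'')+c(a,a')*a''=c(a,a'*a'')+a*c(a',a'').
\end{equation}
Also $c(1,\cdot)=0$. Each term that we consider is a composite of one $c_{D_1}$ with operations of the fibre. By Gromov compactness in $P$ and in $P'$, only finitely many such terms have a given total class.

Write classes in $H_2(M;\Z)$ as $\gamma+jL$ with $\gamma\in H_2(Y;\Z)$, and let
\[
\Ee=\{0\}\cup\{\gamma:\ \nu(\gamma)>0\text{ and }\nu'(\gamma)>0\}.
\]
Put $q=z^L$. We identify $H^*(M)[q]$ with $H^*(Y)[x]$ by $u^iq^j=x^{i+(n+1)j}$ for $0\le i\le n$.

\begin{lemma}\label{lem:fibre}
{\bf i)} If the fibre has a nonzero invariant in class $\gamma+jL$, then $j\ge0$ and $\gamma\in\Ee$.

{\bf ii)} If the classes in $t$ come from $H^*(Y)$, then $\sum_jq^j*_{jL}$ is the multiplication of the ring $H^*(Y)[x]$.

{\bf iii)} If $a$ has degree at most one and $D\ne0$, then $a*_Da'=0$ for all $a'$.
\end{lemma}

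\begin{proof}
The invariants of the fibre can be computed with a product almost complex structure tamed by either of the two forms. This gives (i).

For such a structure, the moduli space in class $jL$ is regular and is the product of $Y$ with the moduli space for $\CP^n$. So each invariant is an invariant of $\CP^n$ times an integral over $Y$. An insertion of $t$ inserts $1$ into an invariant of $\CP^n$ with at least four points, which then vanishes. What remains is the small quantum ring of $\CP^n$, namely $\R[x]$ with $x^{n+1}=q$. This gives (ii).

In degree zero, (iii) is part of (P2). In degree one, the pullback of $a$ to the space of stable maps does not depend on the marked point used, because the domains are simply connected. Hence $a*_Da'=1*_D(aa')=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:comp}]
Let $S$ be the set of $\gamma$ such that $c_{\gamma+jL}\neq0$ for some $j<0$ and some number of inputs. Suppose $S$ is not empty. Order $H_2(Y;\Z)$ by $\gamma'\preceq\gamma$ if $\gamma-\gamma'\in\Ee$.

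Fix $\gamma_0\in S$. A negative class $\gamma+jL$ with $c_{\gamma+jL}\ne0$ and $\gamma\preceq\gamma_0$ is represented in $P$ with area less than $\nu(\gamma_0)$, or in $P'$ with area less than $\nu'(\gamma_0)$. There are finitely many such classes, so $S$ has a minimal element $\gamma$. Since $\nu(\gamma)>0$ or $\nu'(\gamma)>0$, we can choose $b\in H^2(Y)$ with $b(\gamma)\ne0$. Minimality and Lemma \ref{lem:fibre}(i) have the following consequence.

\begin{description}
\item[$(\dagger)$] Consider a composite of one $c_{D_1}$ with operations of the fibre, of total class $\gamma+jL$. Then $u(D_1)\le j$. If $D_1$ is negative, the composite vanishes unless the classes of all the fibre operations are multiples of $L$.
\end{description}

Take $t=\sum\tau_iy_i$ with arbitrary homogeneous $y_i\in H^*(Y)$, and extend scalars by the $\tau_i$. For $D\ne0$ put $N_D(a)=\sum_s\frac1{s!}c_D(a,t,\dots,t)$, with $s$ copies of $t$. By (P2), $N_D(1)=0$. The $z^D$ coefficients of
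\[
U_1=c(u,\cdot),\qquad V_1=c(b,\cdot)
\]
are $u(D)N_D$ and $b(D)N_D$. We also write $U=u\,*$ and $V=b\,*$. Set
\[
N=\sum_{j<0}q^jN_{\gamma+jL},\qquad \dot N=q\,\frac{\partial N}{\partial q}.
\]
These are finite sums, which we view as $\R[q^{\pm1}]$-linear operators on $H^*(Y)[x^{\pm1}]$.

We first show that $N=0$. Suppose not. Decompose $N=\sum_eN^e$, where $N^e$ raises the degree in $H^*(Y)$ by $e\in\Z$, and let $e$ be least with $N^e\ne0$. For $y\in H^*(Y)$ write
\[
f(y)=N^e(y)=\sum_{s<0}x^s\phi_s(y),
\]
where $\phi_s(y)$ does not involve $x$. Let $(\ )_-$ denote the part of a Laurent polynomial that involves negative powers of $x$.

\medskip\noindent
{\bf Claim 1.} $N^e(x^iy)=(x^if(y))_-$ for $0\le i\le n$.

\smallskip
Apply \eqref{cocycle} to $(u,b,a)$ and to $(b,u,a)$. The left sides agree, so $[U,V_1]=[V,U_1]$. Take the coefficients in the classes $\gamma+jL$ with $j<0$. By $(\dagger)$ and Lemma \ref{lem:fibre}(ii), the operator
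\[
b(\gamma)\,[x,N]-[b,\dot N]
\]
contains no negative power of $q$. Multiplication by $x$ preserves the degree in $H^*(Y)$, while $b$ raises it by two. By the choice of $e$, the operator $[x,N^e]$ therefore contains no negative power of $q$.

It follows that $N^e(x^{i+1}y)-xN^e(x^iy)$ is a polynomial in $x$ for $i\geq0$. For $i+1\le n$, the first term involves only negative powers of $x$. Hence $N^e(x^{i+1}y)=(xN^e(x^iy))_-$, and the claim follows by induction on $i$.

\medskip\noindent
{\bf Claim 2.} $f=0$.

\smallskip
Put $T=\sum_{i=0}^nU^{n-i}U_1U^i$. For the triple $(u,U^i1,y)$, relation \eqref{cocycle} reads
\[
c(U^{i+1}1,y)-U\,c(U^i1,y)=U_1U^iy-(U_1U^i1)*y .
\]
Apply $U^{n-i}$ and sum over $0\le i\le n$. The left side telescopes and $c(1,y)=0$, so
\begin{equation}\label{tele}
c(U^{n+1}1,y)=T(y)-T(1)*y .
\end{equation}
We examine the terms of class $\gamma+jL$ with $j\le0$. Each contains one factor $c_{D_1}$, and $u(D_1)\le0$.

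Suppose $u(D_1)=0$. Then $u$ vanishes on the classes of all the factors. By (P2), the coefficients of $U$ and $U_1$ vanish in every nonzero class on which $u$ vanishes. So the only such terms are $c_\gamma(u^{n+1},y)$ on the left and $\kappa*_\gamma y$ on the right. The first is zero because $u^{n+1}=0$. The second is zero by hypothesis if $\kappa=0$. If $k>2n$, then $\kappa$ has degree at most one and Lemma \ref{lem:fibre}(iii) applies.

Suppose $u(D_1)<0$. By $(\dagger)$ we may replace $U$ by $x$, $U_1$ by $\dot N$, and $*$ by the product of $H^*(Y)[x]$. Then $U^{n+1}1$ becomes $q\cdot1$, so the left side of \eqref{tele} contributes nothing.

Taking the components that raise the degree in $H^*(Y)$ by $e$, we obtain
\begin{equation}\label{modq}
\sum_{i=0}^nx^{n-i}\dot N^e(x^iy)\equiv\Big(\sum_{i=0}^nx^{n-i}\dot N^e(x^i)\Big)y\quad\bmod\ x^{n+1}H^*(Y)[x].
\end{equation}
We have $f(1)=0$, because $N_D(1)=0$. By Claim 1, $N^e(x^i)=0$ for $0\le i\le n$, so the right side of \eqref{modq} vanishes.

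The operator $q\,\partial/\partial q$ multiplies $x^m$ by $\lfloor m/(n+1)\rfloor$. This factor is zero for $0\le m\le n$, so it kills the terms discarded by $(\ )_-$ in Claim 1. The left side of \eqref{modq} is therefore
\[
\sum_{s<0}\Big(\sum_{i=0}^n\Big\lfloor\frac{s+i}{n+1}\Big\rfloor\Big)x^{s+n}\phi_s(y)=\sum_{s<0}s\,x^{s+n}\phi_s(y).
\]
All the exponents here are less than $n+1$. Hence every $\phi_s$ vanishes, which proves the claim.

\medskip
Claims 1 and 2 give $N^e=0$, a contradiction. So $N=0$ for every choice of the $y_i$. In other words,
\begin{equation}\label{Yinputs}
c_{\gamma+jL}(a,y_1,\dots,y_r)=0\qquad\text{for } j<0,\ r\ge0,\ a\in H^*(M),\ y_i\in H^*(Y).
\end{equation}

\noindent
{\bf Claim 3.} For $j<0$, the operation $c_{\gamma+jL}$ vanishes on all inputs.

\smallskip
We use induction on the number $r$ of inputs. The case $r=1$ is contained in \eqref{Yinputs}. For fixed $r\ge2$ we use increasing induction on $j$, which is possible because $c_{\gamma+jL}=0$ for $j\ll0$.

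Apply \eqref{cocycle} to $(a_1,u,a_2)$ with $t=\sum_{i=3}^r\tau_ia_i$, where the $a_i\in H^*(M)$ are homogeneous. Take the coefficient of $\tau_3\cdots\tau_r$ in the class $D=\gamma+jL$. By $(\dagger)$, only operations $c_{\gamma+j'L}$ with $j'\le j$ occur. If $u$ is an input of such an operation, (P2) reduces it to one with fewer than $r$ inputs, and it vanishes. In the other terms it vanishes unless it has $r$ inputs and $j'=j$. What remains is
\[
c_D(ua_1,a_2,\dots,a_r)=c_D(a_1,ua_2,\dots,a_r).
\]
By symmetry we can thus move all powers of $u$ into the first input, and \eqref{Yinputs} proves the claim.

\medskip
Claim 3 contradicts $\gamma\in S$. Hence $S$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:van}]
Let $P'$ be the trivial fibration with constant almost complex structure. Its operations are the $H^*(S^k)$-linear extensions of those of the fibre, so they vanish in negative classes. We have $\tilde u^{n+1}=\rho\kappa$, and Theorem \ref{th:comp} gives $\mu_D=0$ for negative $D$. This covers the invariants with at least two insertions. The others follow by inserting $\tilde u$, since $u(D)\neq0$.
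\end{proof}

\section{Extensions of vector bundles and relative PGW}

\subsection{A family of complex structures}

In this section $M=\CP^n\times S^2\times X$ and $\omega_\lambda=\omega_{FS}\oplus\lambda\sigma\oplus\omega_X$. Fix an integer $\ell\ge1$ and put $d=(n+1)(\ell-1)$. Let $A=[S^2]$, $v=[\sigma]$ and
\[
D=A-\ell L .
\]
This class is negative, and $\omega_\lambda(D)=\lambda-\ell$.

On $S^2=\CP^1$, the harmonic $(0,1)$-forms with values in $\Oo(-(n+1)\ell)$ form a space of dimension $d+n$, which we identify with $\C^{d+n}$. For $\xi\in\Hom(\C^n,\C^{d+n})$, give the smooth bundle $E=\Oo(-n\ell)\oplus(\Oo(\ell)\otimes\C^n)$ the holomorphic structure
\[
\pbar_\xi(s,w)=(\pbar s+\xi w,\ \pbar w).
\]
The result $E_\xi$ is the extension of $\Oo(\ell)^n$ by $\Oo(-n\ell)$ with class $\xi$.

The trivial bundle is such an extension. Indeed, the map $\Oo^{n+1}\to\Oo(\ell)^n$ sending $(f_0,\dots,f_n)$ to $(z_0^\ell f_a-z_1^\ell f_{a-1})_{a=1}^n$ is onto, and its kernel is $\Oo(-n\ell)$. Fix $\xi_0$ and an isomorphism $E_{\xi_0}\cong\Oo^{n+1}$. This identifies the bundle of lines $\mathbb P(E)$ with $\CP^n\times S^2$, and $u$ with the first Chern class of the dual tautological bundle. A line subbundle of degree $e$ gives a section in class $A-eL$.

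Let $J_\xi$ be the product of the complex structure of $\mathbb P(E_\xi)$ with a fixed $\omega_X$-tame structure on $X$.

\begin{lemma}\label{lem:tame}
{\bf i)} $E_\xi$ has no holomorphic line subbundle of degree greater than $\ell$. Those of degree $\ell$ are the bundles $\Oo(\ell)w$ with $0\ne w\in\ker\xi$.

{\bf ii)} $J_\xi\in\Aa_\lambda$ for all $\lambda>\ell$. If $\xi$ is injective, then $J_\xi\in\Aa_\lambda$ for all $\lambda>\ell-1$.
\end{lemma}

\begin{proof}
For $e>\ell$, the bundle $E_\xi(-e)$ is an extension of sums of negative line bundles and has no sections. A section of $E_\xi(-\ell)$ is a pair $(s,w)$ with $w$ constant and $\pbar s+\xi w=0$. Since $\xi w$ is harmonic, this forces $\xi w=0$ and $s=0$. This proves (i).

Let $e=\ell$, or $e=\ell-1$ if $\xi$ is injective. By (i), $E_\xi$ is a sum of line bundles of degree at most $e$, so $E_\xi^*(e)$ is generated by its sections. They define a holomorphic map from $\mathbb P(E_\xi)$ to a projective space. This map embeds each fibre and pulls the hyperplane class back to $u+ev$. For $\lambda>e$, adding $(\lambda-e)\sigma$ to the pullback of the Fubini--Study form gives a K\"ahler form in class $u+\lambda v$. So $J_\xi$ is tamed by a form cohomologous to $\omega_\lambda$.

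Two cohomologous symplectic forms taming the same structure are isotopic, and taming is an open condition. So the isotopy class of the taming form is locally constant in $\xi$. The space of all $\xi$ and the space of injective $\xi$ are both connected. Both contain $\xi_0$, which is injective by (i), and $J_{\xi_0}$ is tamed by $\omega_\lambda$ itself. This proves (ii).
\end{proof}

\subsection{Evaluating the invariants}

Let $1\le i\le n$ and $p=d+i$. Let $F:B^{2p}\to\Hom(\C^i,\C^p)$ be a smooth map such that $F(z)$ is injective for all $z\in S^{2p-1}$. Let $\delta(F)$ be the degree of its first column, viewed as a map $S^{2p-1}\to\C^p\setminus0$. Put
\[
\xi_z=F(z)\oplus\id_{\C^{n-i}},\qquad \beta_F(z)=J_{\xi_z}.
\]
By Lemma \ref{lem:tame}, $\beta_F$ is a crossing disc at $\ell$. Let $o_X$ be the top class of $X$ with integral one.

\begin{proposition}\label{pr:pgw}
$\PGW_D(\beta_F;\,u^{i-1}v\,o_X)=\pm\delta(F)$.
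\end{proposition}

\begin{proof}
Perturb $F$ in the interior so that $(z,[w])\mapsto F(z)w$ is a transverse section of $\Oo(1)^{p}$ over $B^{2p}\times\CP^{i-1}$. Its zero set $Z$ is a closed oriented manifold of dimension $2i-2$.

\medskip\noindent
{\bf Claim 1.} The moduli space in class $D$ without marked points is $Z\times X$.

\smallskip
The projection of a stable map to $X$ has zero area, so it is constant. The projection to $S^2$ has degree one. So one component is a section, in a class $A-eL$, and any others lie in copies of $\CP^n$ and represent nonnegative multiples of $L$. Hence $e\ge\ell$. By Lemma \ref{lem:tame}(i), $e=\ell$, there are no other components, and the section comes from a line in $\ker\xi_z=\ker F(z)$.

\medskip\noindent
{\bf Claim 2.} This moduli space is regular.

\smallskip
The linearized operator is onto in the directions tangent to the curve and to $X$. Along the section given by $w$, the remaining directions form the bundle
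\[
\Hom(\Oo(\ell),E/\Oo(\ell)w)=\Oo(-(n+1)\ell)\oplus(\C^n/\C w).
\]
With a variation $\dot z$ of the parameter included, the operator on this bundle is
\[
(\dot z,\dot s,\dot w)\longmapsto\big(\pbar\dot s+\xi_z\dot w+(d\xi(\dot z))w,\ \pbar\dot w\big).
\]
On $\dot w$ the operator $\pbar$ is onto, and its kernel consists of the constants. On $\dot s$ it is injective, and its image is complementary to the harmonic forms. So the kernel and cokernel are those of the finite-dimensional map
\[
(\dot z,\dot w)\longmapsto\xi_z\dot w+(d\xi(\dot z))w\in\C^{d+n}.
\]
This map is onto by the transversality of $F$. Apart from the term in $\dot z$ the operators are complex linear, so the orientation is that of $Z\times X$ up to a global sign.

\medskip
With one marked point the moduli space is $Z\times S^2\times X$. On it $u$ pulls back to $h-\ell v$, where $h$ is the hyperplane class of $\CP^{i-1}$. The invariant is therefore $\pm\int_Zh^{i-1}$, which is the degree of $Z\to\CP^{i-1}$ up to sign. This degree counts the zeros of $z\mapsto F(z)w$ for a generic $w$. On the boundary that map is homotopic to the first column of $F$, so the count is $\pm\delta(F)$.
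\end{proof}

By Bott \cite{Bo}, the first column of a generator of $\pi_{2p-1}U(p)$ has degree $\pm(p-1)!$. Take its first $i$ columns and extend them over the ball. This gives a map $F$ with $\delta(F)\ne0$. Since $\omega_\ell(D)=0$, we obtain the following.

\begin{corollary}\label{cor:discs}
For each $i=1,\dots,n$ there is a crossing disc $\beta_F$ at $\ell$, of dimension $2(d+i)$, which is detected by the negative class $A-\ell L$.
\end{corollary}

\section{Consequences for symplectomorphism groups}

\subsection{Families of almost complex structures and extensions}

Let $(M,\omega_\lambda)$ be arbitrary. By a \emph{$\lambda$-family} we mean a smooth $M$-bundle over a compact manifold, with structure group $\Diff_0(M)$ and a fibrewise almost complex structure that lies in $\Aa_\lambda$. The next lemma restates \eqref{fib} and \cite[Lemma 4.1]{B1} in this language. We suppress base points, since they do not affect the order of an element.

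\begin{lemma}\label{lem:fam}
{\bf i)} A $\lambda$-family determines a $G_\lambda$-bundle, and every $G_\lambda$-bundle arises in this way. Over $S^m$ the family thus has a class in $\pi_{m-1}G_\lambda$. This class vanishes if and only if the family extends to a $\lambda$-family over $B^{m+1}$.

{\bf ii)} The family on $S^m\times M$ given by $f:S^m\to\Aa_\lambda$ has class $\pm\partial_\lambda[f]$.

{\bf iii)} An $\ell$-family is also an $(\ell+\epsilon)$-family for all small $\epsilon$. Over a sphere, its class in $\pi_*G_{\ell+\epsilon}$ is the extension of its class in $\pi_*G_\ell$.
\end{lemma}

\begin{proof}
The forms that are isotopic to $\omega_\lambda$ and tame a given $J\in\Aa_\lambda$ form a convex set. A partition of unity therefore gives a fibrewise taming form, unique up to isotopy, and Moser's theorem reduces the structure group to $G_\lambda$. Conversely, the structures tamed by a given form make up a contractible space. This proves (i), and (ii) is the definition of the connecting map.

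For (iii), choose local trivializations in which the taming form is $\omega_\ell$. By compactness, $\omega_{\ell+\epsilon}$ is also taming in these trivializations when $\epsilon$ is small. Over a sphere we may use two trivializations. Interpolating linearly between the two resulting forms and applying Moser's argument deforms the clutching map into $G_{\ell+\epsilon}$. This is how the extension is defined.
\end{proof}

\subsection{Deciding between the two alternatives}

\begin{proof}[Proof of Theorem \ref{th:main}]
The element $\theta(\beta)$ maps to zero in $\pi_{k-2}\Diff_0(M)$ by the exact sequence of \eqref{fib}. The boundary of $\beta$ extends over the ball as an $(\ell+\epsilon)$-family, so $\theta(\beta)$ is fragile by Lemma \ref{lem:fam}. Hence {\bf A} holds whenever $\theta(\beta)$ has infinite order.

Suppose that $m\theta(\beta)=0$ with $m>0$. The disc $m\beta$ is still detected by $D$, and its boundary extends as an $\ell$-family over a second ball. Gluing the two balls gives a bundle $P\to S^k$, which is an $(\ell+\epsilon)$-family for all small $\epsilon>0$. Let $\eta_\epsilon\in\pi_{k-1}G_{\ell+\epsilon}$ be its class.

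Since $k\ge3$, the fibration $P$ is Hamiltonian and all classes in $H^*(M)$ extend to it. There are no stable maps in class $D$ over the second ball. By \eqref{local},
\begin{equation}\label{nonzero}
\langle\tilde a_1,\dots,\tilde a_r\rangle_D=m\,\PGW_D(\beta;a_1,\dots,a_r)\neq0
\end{equation}
for suitable classes $a_i$ with extensions $\tilde a_i$.

The bundle of a multiple $m'\eta_\epsilon$, $m'\neq0$, is the pullback of $P$ by a map of degree $m'$. By \eqref{local} and additivity, its invariant is $m'$ times \eqref{nonzero}. On the other hand, the extension of a class in $\pi_{k-1}G_\ell$ is represented by an $\ell$-family, which has no stable maps in class $D$. So $m'\eta_\epsilon$ is new, and {\bf B} holds.

Now let $M=\CP^n\times Y$ and let $D$ be negative. If {\bf B} holds, then \eqref{nonzero} and Theorem \ref{th:van} force $k\le2n$. This proves (i). They also force $\tilde u^{n+1}=\rho\kappa\ne0$. In the bundle of $m'\eta_\epsilon$ this class becomes $m'\rho\kappa$, which is still nonzero. The extension of $u$ is unique because $k\ge3$, and in a fibre homotopically trivial bundle its $(n+1)$-st power vanishes. So $m'\eta_\epsilon$ is nonzero in $\pi_{k-1}\Map(M,M)$, which proves (ii).
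\end{proof}

\begin{remark}\label{rem:sharp}
Take $\ell=1$ in Section 3, so that $d=0$. On the boundary of $\beta_F$ the map $\xi_z$ is invertible, and the automorphism $\id\oplus\xi_z^{-1}\xi_0$ of $E$ carries $J_{\xi_0}$ to $J_{\xi_z}$. So the boundary sphere lifts to $\Diff_0(M)$, and $\theta(\beta_F)=0$. For $i=n$, Corollary \ref{cor:discs} then gives a disc of dimension $2n$, detected by a negative class, for which {\bf A} fails. Thus the condition $k>2n$ is sharp for every $n$.
\end{remark}

\subsection{Products with an arbitrary symplectic manifold}

\begin{proof}[Proof of Theorem \ref{th:ex}]
All the elements will be images under $\partial_\lambda$ of spheres of structures $J_\xi$. They are therefore trivial in the diffeomorphism group. They have the form $\theta\times\id_X$ because \eqref{fib} is natural under taking the product with $X$.

For (i), note that $d\ge n+1$ when $\ell\ge2$. The discs of Corollary \ref{cor:discs} then have dimension $2(d+i)>2n$, and Theorem \ref{th:main}(i) applies with $Y=S^2\times X$.

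For (ii), let $p=d+1$ and $\lambda\in(\ell-1,\ell]$. By Lemma \ref{lem:tame}, the structures $J_{z\oplus\id}$ with $z\in\C^p\setminus0$ lie in $\Aa_\lambda$. Let $\theta\in\pi_{2d}G_\lambda^X$ be the image under $\partial_\lambda$ of the unit sphere in $\C^p$. Suppose that $m\theta=0$ with $m>0$.

Over $\CP^p$, with homogeneous coordinates $\zeta_0,\dots,\zeta_p$, consider the bundle map
\[
g=(\zeta_1^m-\zeta_0^m,\dots,\zeta_p^m-\zeta_0^m):\Oo_{\CP^p}(-m)\longrightarrow\C^p .
\]
Carry out the construction of Section 3.1 over $\CP^p$, with $\C^n$ replaced by $\Oo_{\CP^p}(-m)\oplus\C^{n-1}$ and with $\xi=g\oplus\id$. This gives an $M$-bundle $P'\to\CP^p$ whose structure group is a circle. By Lemma \ref{lem:tame} it is an $(\ell+1)$-family, and it is a $\lambda$-family away from the zeros of $g$.

The map $g$ has $m^p$ zeros, all nondegenerate. They lie in the interior of a large ball in the chart $\zeta_0=1$. Over this ball the family is $\beta_g$, with $i=1$ and $\delta(g)=m^p$. Its boundary has class $\pm m^p\theta=0$ in $\pi_{2d}G^X_\lambda$. By Lemma \ref{lem:fam} we can replace the family over the ball so as to obtain a $\lambda$-family $P\to\CP^p$. It coincides with $P'$ over the hyperplane $\zeta_0=0$.

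The classes $u$, $v$ and $[\omega_X]$ extend to $P'$. They also extend to $P$, since the ball has dimension at least four. So both fibrations are Hamiltonian. As $2p>2n$, Theorem \ref{th:comp} gives $\mu_D=\mu'_D$ for $D=A-\ell L$.

Now $\mu_D=0$, because $\omega_\lambda(D)\le0$. But by \eqref{local} and Proposition \ref{pr:pgw}, $P'$ has a one-point invariant in class $D$ equal to $\pm m^p$. Inserting $\tilde u$ shows that $\mu'_D\ne0$. This contradiction shows that $\theta$ has infinite order.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We check each degree in which $\pi_*G_\lambda^{\pt}\otimes\Q$ is nonzero.

In degree $4\ell-4=2d$ it has rank one, and Theorem \ref{th:ex}(ii) shows that the map is nonzero.

In degree $3$ it has rank two. The subgroup $SO(3)\times SO(3)$ acts on $S^2\times S^2\times X$, and its orbit map is injective on $\pi_3\otimes\Q$. So the image has rank two.

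In degree $1$ it has rank one, and $\lambda>1$. Take $\ell=1$ and $\xi=0$ in Section 3.1. The circle $\mathrm{diag}(s^{-1},s)$ acts holomorphically on $\mathbb P(\Oo(-1)\oplus\Oo(1))$. By Lemma \ref{lem:tame} and averaging, it preserves a form isotopic to $\omega_\lambda$, so it is conjugate to a loop in $G_\lambda^{\pt}$. The $m$-th power of this loop, $m\ne0$, defines the bundle
\[
\mathbb P\big(\Oo(-1,-m)\oplus\Oo(1,m)\big)\times X\longrightarrow S^2 ,
\]
in which $\tilde u^2=2m\,v\rho$. Every extension of $u$ has the form $\tilde u+a\rho$, and its square $2m\,v\rho+2a\,\tilde u\rho$ is nonzero. So the bundle is nontrivial, and the loop has infinite order in $\pi_1G^X_\lambda$.
\end{proof}

\end{document}
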